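\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\coUP}{\mathrm{coUP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cj}[1]{\mathsf{#1}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

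\title{Algebraic Oracles Separating Conjectures about\\ Incompleteness in the Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Answering a question of Pudl\'ak, Dose \cite{dos20a} constructs an oracle relative to which all non-empty NP-sets have P-optimal proof systems, no disjoint NP-pair is many-one hard for $\UP\cap\coUP$, and UP has no many-one complete set. We strengthen this theorem in two ways at once.
\begin{itemize}
\item Our oracle is polynomial-time equivalent to its own multilinear extension. So the relativization barrier becomes an algebrization barrier.
\item For every $k$, no disjoint NP-pair and no UP-set is hard for $\UP\cap\coUP$, even under randomized Turing reductions with running time $2^{n^k}$ and $2^n-1$ bits of advice. Both bounds are optimal.
\end{itemize}
The theorem holds for every way of enriching an oracle length by length, of which multilinear extension is one example. Together with a dual oracle it shows that the two branches of Pudl\'ak's conjectures are independent with respect to algebrizing proofs.
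\end{abstract}

\section{Introduction}

Pudl\'ak \cite{pud17} studies conjectures that can be read as finite analogues of the incompleteness theorems. He asks which of them can be separated by oracles, and whether one general conjecture implies them all. We are concerned with the following ones.
\begin{itemize}
\item $\cj{CON}$ (resp., $\cj{CON^N}$): no many-one complete set for coNP has a P-optimal (resp., optimal) proof system.
\item $\cj{SAT}$: no many-one complete set for NP has a P-optimal proof system.
\item $\cj{DisjNP}$ (resp., $\cj{DisjCoNP}$): there is no many-one complete disjoint NP-pair (resp., coNP-pair).
\item $\cj{UP}$, $\cj{NP}\cap\cj{coNP}$, $\cj{TFNP}$: the class of that name has no many-one complete problem.
\end{itemize}
The known implications arrange them in two branches, shown in Figure~\ref{fig}.

\begin{figure}[ht]
\[
\cj{DisjNP}\Rightarrow\cj{CON^N}\Rightarrow\cj{CON}\Leftarrow\cj{UP}
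\qquad\qquad
\cj{DisjCoNP}\Rightarrow\cj{TFNP}\Rightarrow\cj{SAT}
\]
\[
\cj{NP}\cap\cj{coNP}\ \Rightarrow\ \cj{CON}\vee\cj{SAT}
\]
\caption{The left branch, the right branch, and the conjecture $\cj{NP}\cap\cj{coNP}$. These implications hold relative to every oracle \cite{raz94,kmt03,bkm09,pud17}.}\label{fig}
\end{figure}

Khaniki \cite{kha22} gives oracles for $\cj{DisjCoNP}\wedge\neg\cj{CON}$ and for $\cj{CON^N}\wedge\neg\cj{SAT}$. Dose \cite{dos20a} extends the second separation by an oracle for
\begin{equation}\label{eq:dose}
\cj{DisjNP}\wedge\cj{UP}\wedge(\cj{NP}\cap\cj{coNP})\wedge\neg\cj{SAT},
\end{equation}
relative to which no disjoint NP-pair is many-one hard for $\UP\cap\coUP$. This is the theorem that we improve. Further combinations of the conjectures are realized in \cite{dg20,dos20b,eeg22,deg24}; see \cite{egi26a} for a recent account. Egidy and Gla{\ss}er \cite{eg25} and Egidy \cite{egi26b} combine $\cj{CON^N}$ and $\cj{DisjNP}$, respectively, with an infinite polynomial hierarchy. If $\neg\cj{SAT}$ is not required, then oracles against Turing-complete problems have long been known, both for UP \cite{hjv93} and for disjoint NP-pairs \cite{gssz04}.

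These results rule out relativizable proofs, but they leave room for arithmetization. The limits of that technique are described by the algebrization barrier of Aaronson and Wigderson \cite{aw09}, where machines may query a low-degree extension of the oracle; see also \cite{for94,ikk09,ab18}. To our knowledge, it has been open whether an algebrizing proof could connect the two branches.

\paragraph*{Our Contribution}
Call an oracle \emph{algebraic} if its multilinear extensions over all finite fields and over $\mathbb Z$ can be evaluated in polynomial time relative to it. For such an oracle it makes no difference which machines get the extension. It therefore yields a barrier both in the sense of \cite{aw09} and in the sense of \cite{ab18}. We construct an algebraic oracle relative to which the following holds (Theorem~\ref{thm:main}).
\begin{enumerate}
\item Every non-empty set in NP has a P-optimal proof system.
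\item For every $k$, no disjoint NP-pair and no UP-set is hard for $\UP\cap\coUP$ under bounded-error Turing reductions with time $2^{n^k}$ and $2^n-1$ bits of advice. This remains true if the reduction may use a pair and a UP-set together.
\end{enumerate}
In particular, (\ref{eq:dose}) holds, and its first three conjuncts hold for Turing reductions. As far as we know, the combination of 1 and 2 is new even for ordinary oracles. In that case we can also make the polynomial hierarchy infinite.

The bounds in 2 are optimal. With $2^n$ bits of advice every set is decidable in time $2^{n^2}$. Every set in $\UP\cap\coUP$ is decidable in time $2^{n^k}$ for some $k$, so $k$ cannot be allowed to depend on the set. Moreover, 2 cannot be extended to disjoint coNP-pairs, because 1 implies that a complete one exists.

A dual construction (Theorem~\ref{thm:dual}) gives an algebraic oracle for $\cj{DisjCoNP}\wedge(\cj{NP}\cap\cj{coNP})\wedge\neg\cj{CON}$, which strengthens separations from \cite{kha22,dos20b}. Hence no algebrizing proof derives a conjecture of one branch from a conjecture of the other, and none shows that a conjecture in Figure~\ref{fig} is the general one that Pudl\'ak asks for.

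The proof in \cite{dos20a} combines two accepting paths and relies on each path fixing only a few oracle words. In our setting one answer may depend on all words of some length. For diagonalization, the usual remedy is communication complexity \cite{aw09}. But our oracle also encodes exponentially many facts for the proof system, and these facts refer to other encoded facts. When two paths are combined, almost all of the facts have to be withdrawn without changing an answer on either path. Lemmas~\ref{lem:glue} and~\ref{lem:elim} achieve this and are the main new tools.

\paragraph*{Open Questions}
Do the known separations within a branch, such as $\cj{DisjNP}\wedge\neg\cj{UP}$ \cite{dg20}, hold relative to algebraic oracles? Can the reductions in 2 be made to fail at almost all lengths, rather than at infinitely many? Can the oracle be algebraic and make the polynomial hierarchy infinite at the same time?

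\section{Preliminaries}

Let $\Sigma=\{0,1\}$, let $\oplus$ denote marked union, and identify sets with their characteristic functions. Tuples are encoded by a standard pairing function $\langle\cdot\rangle$ whose values are longer than its arguments. We fix standard enumerations $M_1,M_2,\dots$ of the nondeterministic polynomial-time oracle machines and $F_1,F_2,\dots$ of the polynomial-time oracle transducers. Relative to all oracles, $M_i$ and $F_i$ stop within $n^i+i$ steps. A step involves at most one binary choice and at most one query. The set
\[
K^O=\{\langle 0^i,0^t,v\rangle\mid M_i^O\text{ accepts $v$ within $t$ steps}\}
\]
is many-one complete for $\NP^O$.

A \emph{proof system} for a set $Q$ relative to $O$ is a function $f\in\FP^O$ with range $Q$ \cite{cr79}. It is \emph{$\cP^O$-optimal} if every proof system for $Q$ has the form $f\circ f'$ with $f'\in\FP^O$. We use the following result, whose proof relativizes.

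\begin{proposition}[\cite{kmt03}]\label{prop:kmt}
If $Q$ has a $\cP^O$-optimal proof system, then so does every non-empty set that many-one reduces to $Q$ via a function in $\FP^O$.
\end{proposition}

A \emph{separator} of a disjoint pair $(B_0,B_1)$ is a set $S$ with $B_0\subseteq S$ and $S\cap B_1=\emptyset$. The pair is \emph{Turing-hard} for a class if every set in the class is polynomial-time Turing reducible to every separator. A many-one or Turing complete disjoint NP-pair or coNP-pair is Turing-hard for $\UP\cap\coUP$.

\begin{definition}
We write $L\le_k X$ if there are a probabilistic oracle machine and advice words $\alpha_n\in\Sigma^{2^n-1}$ with the following property. For all sufficiently large $n$ and all $u\in\Sigma^n$, the machine with oracle $X$, input $u$, and advice $\alpha_n$ stops within $2^{n^k}$ steps and outputs $L(u)$ with probability at least $2/3$.
\end{definition}

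The $n$-th \emph{slice} of a set $A$ is $A_n=A\cap\Sigma^n$.

\begin{definition}
A \emph{slice operator} is an arbitrary map $E$ that assigns a set $E(n,X)\subseteq\Sigma^*$ to every $n\ge0$ and $X\subseteq\Sigma^n$. We put
\[
A^E=\{0v\mid v\in A\}\cup\{10^n1v\mid n\ge 0,\ v\in E(n,A_n)\}.
\]
\end{definition}

The operator need not be computable. Besides the access to $A$, we use only the following \emph{locality}: the answer of $A^E$ to a query $q$ depends on at most one slice of $A$, whose index is determined by $q$ and is less than $|q|$. Some locality is necessary. An operator that sees $A_0,\dots,A_n$ together could encode $K^O\cap\Sigma^n$ by recursion on $n$, and so force $\cP^O=\NP^O$ for the resulting oracle $O$.

The \emph{multilinear extension} of $X\subseteq\Sigma^m$ is the polynomial
\[
\widetilde X(u_1,\dots,u_m)=\sum_{v\in X}\ \prod_{i=1}^m\big(v_iu_i+(1-v_i)(1-u_i)\big).
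\]
An oracle $O$ is \emph{algebraic} if the map $\langle 0^m,\mathbb F,u\rangle\mapsto\widetilde{O_m}(u)$ is computable in polynomial time relative to $O$. Here $\mathbb F$ is $\mathbb Z$ or an explicitly given finite field, and $u\in\mathbb F^m$. The next proposition is a variant of the recursive encodings in \cite{for94,ikk09}.

\begin{proposition}\label{prop:alg}
There is a slice operator $E$ such that $A^E$ is algebraic for all $A$.
\end{proposition}
\begin{proof}
We define $E(n,X)$ by recursion on the length of its words. Let
\[
W(m,n,X)=\Sigma^m\cap\big(\{0v\mid v\in X\}\cup\{10^n1v\mid v\in E(n,X)\}\big).
\]
The set $E(n,X)$ consists of the words $\langle0^m,\mathbb F,u,j\rangle$ such that the multilinear extension of $W(m,n,X)$ has at $u$ a value whose $j$-th bit is $1$. Such a word is longer than $m$, so the recursion is well-founded. For $O=A^E$, the slice $O_m$ is the disjoint union of the sets $W(m,n,A_n)$ with $n<m$. Thus $\widetilde{O_m}(u)$ is a sum of $m$ values of polynomial length, each of which can be read from $O$.
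\end{proof}

In a \emph{protocol}, Alice holds an input $a$, Bob holds an input $b$, and both have unlimited computational power. The \emph{cost} is the maximal number of bits exchanged. The output is determined by these bits and by the public coins, if there are any. A deterministic protocol of cost $\kappa$ partitions the input pairs into at most $2^\kappa$ \emph{rectangles} (product sets), on each of which the output is constant.

\section{Communication Lemmas}

This section does not involve oracles. Families are indexed, so different members may be equal as sets. A \emph{weight function} on a finite family assigns non-negative weights of sum at most $1$.

The first lemma concerns a family of constraints on a table $x$. It says that, for most pairs of constraints, almost all entries of $x$ can be changed while both constraints stay satisfied. The essential point is that each constraint names its exceptional entries without knowing the other one.

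\begin{lemma}\label{lem:glue}
Let $c\ge20$ be an integer, and let $Y\neq\emptyset$ and $\Gamma$ be finite sets with $|\Gamma|\ge4|Y|^4$. Let $(D_C)_{C\in\cF}$ be a family of at most $2^c$ subsets of $\Gamma^Y$. There is $x\in\Gamma^Y$ such that the following holds for $\cF_x=\{C\in\cF\mid x\in D_C\}$.

For every weight function $\mu$ on $\cF_x$ there are sets $J^*(C)\subseteq Y$ of size at most $c^5$ such that for every $C\in\cF_x$, all $C'\in\cF_x$ outside a set of weight at most $1/(2c)$ satisfy
\begin{equation}\label{eq:glue}
\text{some $x'\in D_C\cap D_{C'}$ has }\ \{y\mid x'(y)=x(y)\}\subseteq J^*(C)\cup J^*(C').
\end{equation}
\end{lemma}
\begin{proof}
Let $N=|Y|$. For $\cT\subseteq\cF$ and $y\in Y$, let $V_\cT(y)$ be the set of all $\gamma\in\Gamma$ such that for some $C,C'\in\cT$, the set $D_C\cap D_{C'}$ is non-empty and at least a $1/N$ fraction of its elements have value $\gamma$ at $y$. Then $|V_\cT(y)|\le N|\cT|^2$. Given $x$, put
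\[
J(\cT)=\{y\in Y\mid x(y)\in V_\cT(y)\}.
\]
This set is monotone in $\cT$.

Choose $x$ uniformly at random and let $1\le|\cT|=m\le N$. The events $y\in J(\cT)$ are independent, and each has probability at most $N^3/|\Gamma|\le1/(4N)$. So $|J(\cT)|\ge cm$ has probability at most $N^{cm}(4N)^{-cm}=4^{-cm}$. As $\sum_{m\ge1}2^{cm}4^{-cm}<1$, we can fix $x$ with
\begin{equation}\label{eq:linear}
|J(\cT)|\le c\,|\cT|\quad\text{for all }\cT\subseteq\cF,
\end{equation}
the case $|\cT|>N$ being trivial.

Let $C,C'\in\cF_x$. At each $y\notin J(\{C,C'\})$, a uniform $x'\in D_C\cap D_{C'}$ agrees with $x$ with probability less than $1/N$. So some $x'$ agrees with $x$ at no such $y$. Hence (\ref{eq:glue}) holds whenever $J(\{C,C'\})\subseteq J^*(C)\cup J^*(C')$.

We may assume that $\mu$ is a probability distribution. Let $\nu$ be another distribution on $\cF_x$ and let $m=8c^2$. Draw $C_1,\dots,C_m$ from $\nu$ and $C'_1,\dots,C'_m$ from $\mu$, all independently. By (\ref{eq:linear}), the union of the $m^2$ sets $J(\{C_i,C_j'\})$ has at most $2cm$ elements. So for at most $2cm$ index pairs $(i,j)$ the set contains an element that lies in none of the other $m^2-1$ sets. By symmetry, this happens for $(m,m)$ with probability at most $2c/m=1/(4c)$.

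Put $\cT=\{C_i,C_i'\mid i<m\}$. For $(i,j)\ne(m,m)$, the set $\{C_i,C_j'\}$ is contained in $\cT\cup\{C_m\}$ or in $\cT\cup\{C_m'\}$. Since $\cT$ is independent of $(C_m,C_m')$, there is a fixed $\cT$ with $|\cT|<2m$ and
\[
\Pr_{C\sim\nu,\,C'\sim\mu}\big[J(\{C,C'\})\not\subseteq J(\cT\cup\{C\})\cup J(\cT\cup\{C'\})\big]\le\frac1{4c}.
\]
Say that $\cT$ \emph{serves} $C$ if this event has probability at most $1/(2c)$ over $C'\sim\mu$. By Markov's inequality, $\cT$ serves a set of $\nu$-measure at least $1/2$.

Apply this repeatedly, with $\nu$ uniform on the members of $\cF_x$ that are not yet served. We obtain at most $c+1$ sets $\cT_1,\cT_2,\dots$ that together serve all members. Put $J^*(C)=\bigcup_iJ(\cT_i\cup\{C\})$. By (\ref{eq:linear}), $|J^*(C)|\le16c^3(c+1)\le c^5$.
\end{proof}

We now model several levels of encoded facts, where each fact refers to lower levels only.

\begin{definition}
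A \emph{tower} of height $h\ge0$ and size $c$ consists of the following data.
\begin{enumerate}
\item Finite sets $\mathcal A,\mathcal B$ and a set $\cH\subseteq\mathcal A\times\mathcal B$.
\item For $1\le j\le h$, finite sets $Y_j\ne\emptyset$ and $\Gamma_j$ with $|\Gamma_j|\ge4|Y_j|^4$.

We put $\Omega_0=\mathcal A\times\mathcal B$ and $\Omega_j=\Omega_{j-1}\times\Gamma_j^{Y_j}\times\Gamma_j^{Y_j}$. A \emph{box} in $\Omega_j$ is a product of subsets of its $2j+2$ factors. A point $(a,b,x_1,x_1',\dots,x_j,x_j')$ is \emph{honest} if $(a,b)\in\cH$ and $x_i=x_i'$ for all $i$.
\item For $1\le j\le h$ and $y\in Y_j$, a family $\cW_y$ of boxes in $\Omega_{j-1}$, called \emph{witnesses}, that covers all honest points of $\Omega_{j-1}$. We require $\sum_{y\in Y_j}|\cW_y|\le2^c$.
\end{enumerate}
A point of $\Omega_h$ is \emph{sound} if for all $j$ and all $y\in Y_j$ with $x_j(y)=x_j'(y)$, its projection to $\Omega_{j-1}$ lies in a box of $\cW_y$. Two boxes in $\Omega_h$ \emph{conflict} if no sound point lies in both.
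\end{definition}

For height $0$, the next lemma is the elimination step in the protocols of Aho, Ullman, and Yannakakis \cite{auy83,yan91}. For larger height, conflicting boxes need not be disjoint.

\begin{lemma}\label{lem:elim}
Consider a tower of height $h$ and integer size $c\ge20$, and a family $\cF$ of at most $2^c$ boxes in $\Omega_h$. There are $x_1,\dots,x_h$ with the following property, where a box is called \emph{present} on input $(a,b)$ if it contains $(a,b,x_1,x_1,\dots,x_h,x_h)$.

For every weight function $\mu$ on $\cF$ there is a deterministic protocol of cost at most $c^{5\cdot7^h-2}$ that on every $(a,b)\in\cH$ outputs some $\cS\subseteq\cF$ such that all present $C\in\cF$ satisfy
\[
C\in\cS\qquad\text{and}\qquad\mu(\{C'\in\cS\mid C'\text{ conflicts with }C\})\le1/c.
\]
\end{lemma}
\begin{proof}
We use induction on $h$, for all $c$ simultaneously.

Let $h=0$. All points are sound, so two conflicting boxes have disjoint first factors or disjoint second factors. Start with $\cS=\cF$. Alice looks for a box $C\in\cF$ whose first factor contains $a$ and for which the members of $\cS$ with first factor disjoint from that of $C$ have weight more than $1/(2c)$. She names $C$, and these members are removed. She repeats this as long as possible, and then Bob does the same with $b$ and the second factors. No present box is removed, and at the end the weight bound holds. Fewer than $2c$ boxes are named, so the cost is at most $2c(c+1)+2\le c^3$.

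Let $h\ge1$. Write each $C\in\cF$ as $C^-\times C^1\times C^2$ with a box $C^-$ in $\Omega_{h-1}$, and put $D_C=C^1\cap C^2$. Take $x_h=x$ from Lemma~\ref{lem:glue}. Boxes outside $\cF_x$ are never present, and we never output them. Let $\cF'$ have one member $C^-\cap\bigcap\mathcal V$ for each $C\in\cF_x$ and each set $\mathcal V$ of at most $c^5$ witnesses of level $h$. With $c'=c^7$ we have
\[
|\cF'|\le2^c(2^c+1)^{c^5}\le2^{c'}.
\]
Take $x_1,\dots,x_{h-1}$ from the induction hypothesis for $\cF'$ and the first $h-1$ levels, viewed as a tower of size $c'$. None of these choices depends on $\mu$.

Now let $\mu$ be given, and take the sets $J^*(C)$ from Lemma~\ref{lem:glue}. A \emph{refinement} of $C\in\cF_x$ is a member of $\cF'$ given by $C$ and one witness from $\cW_y$ for each $y\in J^*(C)$. We observe two facts.
\begin{enumerate}
\item[(i)] On inputs from $\cH$, every present box has a present refinement, because each $\cW_y$ covers the honest points.
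\item[(ii)] If $C$ and $C'$ conflict and satisfy (\ref{eq:glue}), then every refinement of $C$ conflicts with every refinement of $C'$. Indeed, a sound point $\omega\in\Omega_{h-1}$ in both refinements would lie in a witness for each $y\in J^*(C)\cup J^*(C')$. With $x'$ from (\ref{eq:glue}), the point $(\omega,x,x')$ would be sound and lie in $C\cap C'$.
\end{enumerate}

The protocol has $c'$ rounds. Initially all refinements are alive. In each round, the weight $\mu(C)$ is divided evenly among the living refinements of $C$, if there are any. The players run the protocol from the induction hypothesis for this weight function, and all refinements outside its output die. Finally they output the set $\cS$ of boxes that still have a living refinement. The cost is at most $c'\cdot(c')^{5\cdot7^{h-1}-2}=c^{5\cdot7^h-7}$.

Let $(a,b)\in\cH$ and let $C$ be present. By (i) it has a present refinement $\hat C$. This refinement never dies, so $C\in\cS$. Let $\mathcal I$ be the set of all $C'\in\cS$ that conflict with $C$ and satisfy (\ref{eq:glue}). For $C'\in\mathcal I$, let $\varphi_r(C')$ be the fraction of its living refinements that survive round $r$. By (ii) and the guarantee for $\hat C$,
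\[
\sum_{C'\in\mathcal I}\mu(C')\,\varphi_r(C')\le1/c'\qquad\text{for }r=1,\dots,c'.
\]
Each $C'\in\mathcal I$ starts with at most $2^{c'}$ refinements and keeps at least one. So $\prod_r\varphi_r(C')\ge2^{-c'}$, and the arithmetic mean of these $c'$ numbers is at least $1/2$. Averaging over $r$ gives $\mu(\mathcal I)\le2/c'\le1/(2c)$. The boxes $C'$ that violate (\ref{eq:glue}) contribute weight at most $1/(2c)$.
\end{proof}

\begin{corollary}\label{cor:decide}
In the setting of Lemma~\ref{lem:elim}, let $\cG,\cG'\subseteq\cF$. For inputs from $\cH$, each of the following problems has a deterministic protocol of cost at most $c^{5\cdot7^h}$.
\begin{enumerate}
\item Provided that every box of $\cG$ conflicts with every box of $\cG'$: accept if a box of $\cG$ is present, and reject if a box of $\cG'$ is present.
\item Provided that any two different members of $\cG'$ conflict: decide whether a box of $\cG'$ is present.
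\end{enumerate}
\end{corollary}
\begin{proof}
Start with $\cL=\cG'$ and repeat the following $c+1$ times, or until $\cL$ is empty: run the protocol of Lemma~\ref{lem:elim} for the uniform distribution on $\cL$, and replace $\cL$ by $\cL\cap\cS$. Present boxes stay in $\cL$.

For 1, accept if and only if $\cL$ becomes empty. If a box of $\cG$ is present, then each round shrinks $\cL$ by a factor of at least $c$, so the protocol accepts.

For 2, suppose that $C\in\cG'$ is present. If $\cL$ has $m\ge1$ other members before a round, then it has at most $(m+1)/c\le m/2$ afterwards. So finally $\cL=\{C\}$. The players accept if and only if exactly one box remains and it is present, which they check with two more bits.
\end{proof}

We turn to the lower bound. Let $I,Z,\Gamma$ be finite sets with $|I|=m$ and $|Z|=N$. Alice and Bob hold tables $a,b\colon I\times\{0,1\}\times Z\to\Gamma$. The pair $(a,b)$ is \emph{honest} if for each $u\in I$ there is exactly one $(\beta,z)$ with $a(u,\beta,z)=b(u,\beta,z)$. Then $\val(a,b)\in\{0,1\}^I$ denotes the vector of these bits $\beta$.

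The next lemma is a direct product bound for a form of set disjointness, proved by a corruption argument; compare \cite{raz92,kla10}. We give a proof because we need the success probability to be less than twice that of guessing.

\begin{lemma}\label{lem:lower}
Let $N\ge6400(\kappa+5)$ and $|\Gamma|\ge20mN$. For any $2^{m-1}$ public-coin protocols of cost at most $\kappa$ with outputs in $\{0,1\}^I$, there is an honest pair $(a,b)$ on which each of them outputs $\val(a,b)$ with probability less than $2/3$.
\end{lemma}
\begin{proof}
To \emph{plant} a set of positions means to choose $(a,b)$ uniformly subject to $a$ and $b$ agreeing on this set. Choose $z_{u,\beta}\in Z$ uniformly and independently for all $u\in I$ and $\beta\in\{0,1\}$. For $v\in\{0,1\}^I$, let $\mu_v$ be the distribution obtained by planting the $m$ positions $(u,v_u,z_{u,v_u})$. Let $\nu$ be obtained by planting all $2m$ positions $(u,\beta,z_{u,\beta})$. With $\lambda=\kappa+5$, we show for all $v$ and all rectangles $\cR$ that
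\begin{equation}\label{eq:corr}
\nu(\cR)\ge0.95\,\mu_v(\cR)-2^{-\lambda}.
\end{equation}

The entries at the positions $(u,v_u,z)$, for $u\in I$ and $z\in Z$, have the same joint distribution under $\mu_v$ and $\nu$, and they are independent of the other entries. So it suffices to prove (\ref{eq:corr}) after fixing them. There remains a rectangle $V\times W$ of tables on $I\times Z$. Under $\mu_v$ these tables are uniform and independent. Under $\nu$ the positions $(u,w_u)$ are planted for a uniform $w\in Z^I$. Let $\rho$ be the uniform measure of $V\times W$. We may assume $\rho\ge2^{-\lambda}$.

Let $p_w$ and $q_w$ be the distributions of the entries at the positions $(u,w_u)$ in a uniform element of $V$ and of $W$, respectively. Let $\Delta$ denote total variation distance. For fixed $w$, planting gives $V\times W$ the probability
\[
\rho\,|\Gamma|^m\sum_{\gamma\in\Gamma^I}p_w(\gamma)q_w(\gamma)
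\ \ge\ \rho\Big(\sum_\gamma\min\{p_w(\gamma),q_w(\gamma)\}\Big)^2
\ \ge\ \rho\big(1-2\Delta(p_w,q_w)\big),
\]
where we used the Cauchy--Schwarz inequality. Identify $Z$ with $\mathbb Z/N\mathbb Z$. The $N$ shifts $w+(j,\dots,j)$ partition $I\times Z$, and $V$ has density at least $2^{-\lambda}$. By subadditivity, the entropy of $p_w$ is therefore at least $m\log_2|\Gamma|-\lambda/N$ on average over $w$. By the inequalities of Pinsker and Jensen, the average distance of $p_w$ from the uniform distribution is at most $\sqrt{\lambda/N}\le1/80$. The same holds for $q_w$. So the average of $\Delta(p_w,q_w)$ is at most $1/40$, which proves (\ref{eq:corr}).

For a deterministic protocol $\Pi$ of cost at most $\kappa$, apply (\ref{eq:corr}) to each of its rectangles, with $v$ the output on that rectangle. Summing up yields
\[
\sum_v\mu_v(\Pi\text{ outputs }v)\le\frac{1+2^{\kappa-\lambda}}{0.95}<1.1.
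\]
By averaging, this also holds for public-coin protocols. Now choose $v$ uniformly and $(a,b)$ from $\mu_v$. The expected number of the given protocols that output $v$ is less than $2^{m-1}\cdot1.1\cdot2^{-m}=0.55$. With probability at least $1-2mN/|\Gamma|\ge0.9$, the pair is honest and $\val(a,b)=v$. If the lemma were false, then the expected number would be at least $0.9\cdot2/3=0.6$.
\end{proof}

\section{Oracle Construction}

\begin{theorem}\label{thm:main}
For every slice operator $E$ there is a set $A$ such that the following holds for $O=A^E$.
\begin{enumerate}
\item Every non-empty set in $\NP^O$ has a $\cP^O$-optimal proof system.
\item For every disjoint $\NP^O$-pair and every $U\in\UP^O$, the pair has a separator $S$ such that for every $k\ge1$ there is $L\in\UP^O\cap\coUP^O$ with $L\not\le_kO\oplus S\oplus U$.
\end{enumerate}
If all values of $E$ are empty, then $A$ can be chosen such that, in addition, the polynomial hierarchy relative to $O$ is infinite.
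\end{theorem}

A set $B\in\NP^O\cap\coNP^O$ is the only separator of the pair $(B,\overline B)$. So Proposition~\ref{prop:alg} gives the following consequence.

\begin{corollary}\label{cor:main}
There is an algebraic oracle relative to which all non-empty $\NP$-sets have $\cP$-optimal proof systems, while there are no Turing-complete disjoint $\NP$-pairs and no Turing-complete sets for $\UP$, for $\NP\cap\coNP$, or for $\UP\cap\coUP$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The organization by tasks and valid partial oracles, and the use of code words for the proof system, follow \cite{dos20a,dg20}. Code words at doubly exponentially spaced lengths and a similar notion of safety also occur in \cite{egp26}. Throughout, $O=A^E$ and $Q^O=K^O$.

\emph{Block} $n$ of $A$ consists of the slices $A_{2n}$ and $A_{2n+1}$. For $n\ge5$ we read it as two tables $a_n,b_n\colon\Sigma^n\to\Sigma^{5n}$. If $w_i$ is the $i$-th word of $\Sigma^n$, then the $i$-th bits of $a_n(y)$ and $b_n(y)$ are $A(yw_i)$ and $A(yw_i0)$, respectively. When we specify a block by its tables, its other bits are $0$. A word $y\in\Sigma^n$ is \emph{marked} if $a_n(y)=b_n(y)$. The set of marked words is in $\cP^O$.

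Let $\Lambda=\{2^{8^j}\mid j\ge1\}$. For $i\ge1$ and $v\in\Sigma^*$, the \emph{code word} $\code(i,v)$ is $0^i1v1$, padded with zeros to the least length in $\Lambda$ that is at least $|v|^i+|v|+2i+2$. It determines $i$ and $v$, and for fixed $i$ it is computable in polynomial time. We call it \emph{true} if $F_i^O(v)\in Q^O$, and \emph{false} otherwise.

A \emph{track} is a pair $(p,d)$ of an odd prime $p$ and an integer $d\ge6$. Its blocks are the blocks $n^d$ with $n\in\{p,p^2,\dots\}$. Such a block is \emph{honest} if every $u\in\Sigma^n$ is a prefix of exactly one marked word of length $n^d$. If all blocks of the track are honest, then
\[
L_{p,d}=\{u\mid |u|\in\{p,p^2,\dots\}\text{ and some word $u1z$ of length $|u|^d$ is marked}\}
\]
is in $\UP^O\cap\coUP^O$. Tracks with different primes share no block, and no track has a block in $\Lambda$.

A \emph{segment} $\tau$ of length $|\tau|=r$ is a choice of the blocks $0,\dots,r-1$. By locality, it determines all computations relative to $O$ with at most $r$ steps. It also determines which code words of length at most $r$ are true.

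\paragraph*{Preview of the construction}
\begin{enumerate}
\item We try to make $F_i$ output a word outside $Q^O$. If we cannot, then we mark all further code words of $F_i$. They serve as proofs in the optimal proof system.
\item Given machines for a pair and for a UP-set, we try to violate their promises. If we cannot, then we reserve new tracks and diagonalize on them. The promises do not depend on the honesty of these tracks or on marks that are required later. By Corollary~\ref{cor:decide}, cheap protocols then separate the pair and decide the set. By Lemma~\ref{lem:lower}, such protocols cannot decide $L_{p,d}$.
\end{enumerate}

A \emph{state} $\pi=(\sigma,R,P)$ consists of a segment $\sigma$, a set $R$ of code words, and a finite set $P$ of tracks with different primes. A segment $\tau$ is \emph{$\pi$-valid} if it extends $\sigma$ and meets three requirements.
\begin{itemize}
\item[V1] Every marked code word of length less than $|\tau|$ is true.
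\item[V2] Every word in $R$ of length less than $|\tau|$ is marked.
\item[V3] Every block of $\tau$ that belongs to a track in $P$ is honest.
\end{itemize}
The state is \emph{safe} if $\sigma$ is $\pi$-valid and every $\pi$-valid $\tau$ makes all words in $R$ of length at most $|\tau|$ true.

\begin{claim}\label{cl:extend}
Let $\pi$ be safe and $\tau$ be $\pi$-valid. Let $\tau'$ be an extension of $\tau$ that satisfies V2 and V3, and in which every marked code word of length at least $|\tau|$ is true or belongs to $R$. Then $\tau'$ is $\pi$-valid. In particular, $\tau$ has $\pi$-valid extensions of every greater length.
\end{claim}
\begin{proof}
Suppose that the prefix of $\tau'$ of length $r$ is $\pi$-valid, where $|\tau|\le r<|\tau'|$. By safety, the words of length $r$ in $R$ are true. So the prefix of length $r+1$ satisfies V1 and is $\pi$-valid. The first assertion follows by induction. For the second, mark exactly the words of $R$ in the new blocks from $\Lambda$, make the new blocks of tracks in $P$ honest, and fill the other blocks arbitrarily.
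\end{proof}

\paragraph*{Oracle construction}
Let $T_1,T_2,\dots$ list all probabilistic oracle machines with advice, each of them infinitely often. The tasks are $i$, $g$, $(g,k)$, and $(g,k,r)$, where $i,k,r\ge1$ and $g=(i_0,i_1,i_2)$ is a triple of positive integers. We enumerate them such that $g$ precedes $(g,k)$ and $(g,k)$ precedes $(g,k,r)$.

For a triple $g$ let $e=\max\{i_0,i_1,i_2\}$. A segment $\tau$ \emph{refutes} $g$ if for some word $q$ with $|q|^e+e\le|\tau|$, both $M_{i_0}^O$ and $M_{i_1}^O$ accept $q$, or $M_{i_2}^O$ has two accepting paths on $q$.

We start with the safe state whose three components are empty. Let $\pi=(\sigma,R,P)$ be the current state. We treat the next task as follows, and afterwards lengthen $\sigma$ by one block using Claim~\ref{cl:extend}.
\begin{itemize}
\item Task $i$: If some $\pi$-valid $\tau$ makes a word $\code(i,v)$ of length at most $|\tau|$ false, then replace $\sigma$ by $\tau$. Otherwise add to $R$ all words $\code(i,v)$ of length at least $|\sigma|$.

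\item Task $g$: If some $\pi$-valid $\tau$ refutes $g$, then replace $\sigma$ by $\tau$ and cancel all tasks $(g,k)$ and $(g,k,r)$. Otherwise record the current state as $\pi_g=(\sigma_g,R_g,P_g)$ and begin a set $S_g$, so far defined nowhere.

We maintain the following invariant. The set $S_g$ is defined on finitely many words, and $\sigma$ determines the computations of $M_{i_0}^O$ and $M_{i_1}^O$ on them. Among these words, $S_g$ contains all that $M_{i_0}^O$ accepts and none that $M_{i_1}^O$ accepts.

\item Task $(g,k)$: Choose an unused odd prime $p>|\sigma|$ and add the track $(p,2k+4)$ to $P$.

\item Task $(g,k,r)$: Let $(p,d)$ be the track of $(g,k)$. Choose a power $n>|\sigma|$ of $p$, replace $\sigma$ by a $\pi$-valid extension, and extend $S_g$ to all words of length at most $2^{n^k}$. Do this such that the invariant is kept and the following holds however the construction continues:
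\begin{quote}
For every advice $\alpha\in\Sigma^{2^n-1}$ there is $u\in\Sigma^n$ on which $T_r$, with oracle $O\oplus S_g\oplus L(M_{i_2}^O)$ and stopped after $2^{n^k}$ steps, outputs $L_{p,d}(u)$ with probability less than $2/3$.
\end{quote}
\end{itemize}
Here a computation that is stopped, or that does not output a bit, is regarded as having output $0$.

Each step only shrinks the set of valid segments, and the current segment remains valid. Words enter $R$ only if no valid segment makes them false. Hence all states are safe. It remains to show that the last kind of task can be carried out.

\begin{claim}\label{cl:task}
Every task $(g,k,r)$ that has not been cancelled can be treated as described.
\end{claim}
\begin{proof}
Let $n$ be a sufficiently large power of $p$ and put
\[
s=n^{2k+4},\qquad t=2^{n^k},\qquad H=2^{n^{k+1}},\qquad c=5H.
\]
In particular, $H>s$ and $H\ge t^e+e$, and so far $S_g$ is defined only on words shorter than $t$. Extend $\sigma$ to a $\pi$-valid segment $\sigma'$ of length $s$. We describe a family of extensions of $\sigma'$ of length $H$.

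\medskip\noindent\emph{The tower.}
Let $\ell_1<\dots<\ell_h$ be the lengths strictly between $s$ and $H$ at which $R\setminus R_g$ has words. Put $Y_j=(R\setminus R_g)\cap\Sigma^{\ell_j}$ and $\Gamma_j=\Sigma^{5\ell_j}$, so that $|\Gamma_j|\ge4|Y_j|^4$. As all $\ell_j$ lie in $\Lambda$, we have
\begin{equation}\label{eq:height}
7^h\le8^h\le\log_2H=n^{k+1}.
\end{equation}
Fix the blocks $s+1,\dots,H-1$, except for the table entries at words in $Y_1\cup\dots\cup Y_h$. Do this such that the blocks of tracks in $P$ are honest, and such that in the blocks from $\Lambda$ a word with fixed entries is marked if and only if it is in $R_g$.

What remains free are the two tables $a,b$ of block $s$ and, for each $j$, the restrictions $x_j,x_j'$ to $Y_j$ of the two tables of block $\ell_j$. These form a point $\omega\in\Omega_h$, and we write $\tau_\omega$ for the resulting segment. Let $\cH$ be the set of pairs $(a,b)$ that make block $s$ honest. Claim~\ref{cl:extend}, applied to $\pi$ and $\sigma'$, yields:
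\begin{equation}\label{eq:honest}
\text{If $\omega$ is honest, then $\tau_\omega$ is $\pi$-valid.}
\end{equation}

By a \emph{path} we mean a sequence of nondeterministic choices together with oracle answers. A machine running for at most $m$ steps has at most $4^m$ paths on a given input. Each slice depends on at most one factor of $\Omega_h$. So by locality, for a path with at most $H$ steps, the points for which all its answers are correct form a box.

Let $y=\code(i,v)\in Y_j$. This word is true if and only if there are a correctly answered computation of $F_i$ on $v$ with an output $\langle0^{i'},0^{t'},v'\rangle$ and a correctly answered accepting path of $M_{i'}$ on $v'$ with at most $t'$ steps. Both have fewer than $\ell_j$ steps and so involve only blocks below $\ell_j$. We obtain a family $\cW_y$ of at most $4^{2\ell_j}$ boxes in $\Omega_{j-1}$ whose union is the set of points that make $y$ true. Thus $\sum_{y\in Y_j}|\cW_y|\le2^{5\ell_j}\le2^c$. Every honest point of $\Omega_{j-1}$ extends to an honest point of $\Omega_h$. There $y$ is marked, and hence true by (\ref{eq:honest}) and V1. So $\cW_y$ covers the honest points, and we have a tower of height $h$ and size $c$.

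The key property of this tower is the following.
\begin{equation}\label{eq:sound}
\text{If $\omega$ is sound, then $\tau_\omega$ does not refute $g$.}
\end{equation}
Indeed, $\sigma'$ is $\pi_g$-valid, and $\tau_\omega$ satisfies V2 for $R_g$. It satisfies V3 for $P_g$, because the track of block $s$ was added after task $g$. Every marked code word of length at least $s$ belongs to $R_g$ or to some $Y_j$, and in the latter case it is true by soundness. By Claim~\ref{cl:extend}, $\tau_\omega$ is $\pi_g$-valid. No $\pi_g$-valid segment refutes $g$, since otherwise the present task would have been cancelled.

\medskip\noindent\emph{The protocols.}
Let $\cF$ consist of the boxes of all accepting paths of $M_{i_0}$, $M_{i_1}$, and $M_{i_2}$ on inputs of length at most $t$. Then $|\cF|\le3\cdot2^{t+1}\cdot4^H\le2^c$. Take $x_1,\dots,x_h$ from Lemma~\ref{lem:elim} and fix $x_j'=x_j$. From now on only $(a,b)$ varies. Alice holds $a$ and Bob holds $b$.

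Let $|q|\le t$. By (\ref{eq:sound}), every box of $M_{i_0}$ on $q$ conflicts with every box of $M_{i_1}$ on $q$. The boxes of two different paths of $M_{i_2}$ on $q$ conflict as well, because different paths that are answered correctly by the same oracle differ in their nondeterministic choices. Corollary~\ref{cor:decide} gives two deterministic protocols for inputs from $\cH$. The first accepts if $M_{i_0}^O$ accepts $q$, and rejects if $M_{i_1}^O$ accepts $q$. The second decides whether $M_{i_2}^O$ accepts $q$. By (\ref{eq:height}), their cost is at most
\[
c^{5\cdot7^h}\le(5H)^{5n^{k+1}}=2^{O(n^{2k+2})}.
\]
For each $(a,b)\in\cH$, extend $S_g$ to the remaining words $q$ of length at most $t$ by using the output of the first protocol. So every $(a,b)\in\cH$ yields a $\pi$-valid segment and an extension of $S_g$ that keep the invariant. Together they determine $L_{p,d}\cap\Sigma^n$ and all oracle answers that $T_r$ can receive within $t$ steps.

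\medskip\noindent\emph{The diagonalization.}
For $\alpha\in\Sigma^{2^n-1}$ we define a public-coin protocol $\Pi_\alpha$. For each $u\in\Sigma^n$ the players simulate $n^2$ independent runs of $T_r$ on $u$ with advice $\alpha$, each for $t$ steps, and take the majority. They output the vector of the $2^n$ results. By locality, one of the players can answer any query to $O$, at a cost of one bit. Queries to $S_g$ and to $L(M_{i_2}^O)$ are answered by the earlier values of $S_g$ or by the protocols above. For large $n$, the cost of $\Pi_\alpha$ is at most
\[
2^n\cdot n^2\cdot t\cdot2^{O(n^{2k+2})}\le\kappa:=2^{n^{2k+3}}.
\]
Write the words of length $s$ as $u\beta z$ with $u\in I=\Sigma^n$, $\beta\in\{0,1\}$, and $z\in Z=\Sigma^{s-n-1}$. Then $\val(a,b)$ is the characteristic vector of $L_{p,d}\cap\Sigma^n$. Suppose that, for some $(a,b)\in\cH$, the machine $T_r$ with advice $\alpha$ is correct with probability at least $2/3$ on every $u$. Then by Hoeffding's inequality, $\Pi_\alpha$ outputs $\val(a,b)$ with probability at least $1-2^n\exp(-n^2/18)\ge2/3$.

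Now apply Lemma~\ref{lem:lower} with $m=2^n$, $N=2^{s-n-1}$, and $\Gamma=\Sigma^{5s}$. Its hypotheses hold for large $n$, and there are exactly $2^{m-1}$ protocols $\Pi_\alpha$. We obtain $(a,b)\in\cH$ on which each $\Pi_\alpha$ succeeds with probability less than $2/3$. The segment and the extension of $S_g$ that belong to this pair are as required.
\end{proof}

So the construction is possible. Let $A$ be the union of its segments.

\begin{claim}\label{cl:opt}
$Q^O$ has a $\cP^O$-optimal proof system.
\end{claim}
\begin{proof}
The set $Q^O$ is non-empty and decidable relative to $O$, so it has some proof system $f_0$. Define
\[
f(w)=\begin{cases}
F_i^O(v)&\text{if $w=0\,\code(i,v)$ and $\code(i,v)$ is marked,}\\
f_0(w')&\text{if $w=1w'$,}\\
f_0(\varepsilon)&\text{otherwise.}
\end{cases}
\]
Then $f\in\FP^O$, since $|\code(i,v)|$ exceeds the running time of $F_i$ on $v$. By V1, the range of $f$ is $Q^O$. Let $F_i^O$ be any proof system for $Q^O$. All its code words are true, so task $i$ added all but finitely many of them to $R$, and by V2 these are marked. Hence $v\mapsto0\,\code(i,v)$, corrected at finitely many arguments, translates $F_i^O$-proofs into $f$-proofs in polynomial time.
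\end{proof}

With Proposition~\ref{prop:kmt} this proves statement 1. For statement 2, choose $g$ such that $M_{i_0}^O$ and $M_{i_1}^O$ accept the two components of the given pair and $M_{i_2}^O$ accepts $U$ unambiguously. No segment of $A$ refutes $g$, so the tasks for $g$ were not cancelled. By the invariant, $S=S_g$ is a separator of the pair. Given $k$, let $(p,d)$ be the track of $(g,k)$. By V3, $L_{p,d}\in\UP^O\cap\coUP^O$. The tasks $(g,k,r)$ make every machine fail at infinitely many lengths, whatever its advice. So $L_{p,d}\not\le_kO\oplus S\oplus U$.

Finally, let all values of $E$ be empty. We use the depth hierarchy theorem \cite{yao85,has86}: for fixed $j$, a fixed polynomial $q$, and all large $r$, the alternating read-once formula of depth $j+2$ and fan-in $2^r$ has no unbounded fan-in circuit of depth $j+1$ and size $2^{q(r)}$. Consider the set of all $0^r$ with
\[
\exists y_1\in\Sigma^r\ \forall y_2\in\Sigma^r\cdots\ \ y_1\cdots y_{j+2}\in A,
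\]
which lies in $\Sigma_{j+2}^{\mathrm p,O}$. For every $j\ge1$ and every $\Sigma_j^{\mathrm p}$ oracle machine we add one task. It chooses a large multiple $r$ of $12$. The slice $A_{(j+2)r}$ then lies in a new block whose index is divisible by $6$, so this block is neither in $\Lambda$ nor on a track. Fix the other slices, up to a length beyond this block and beyond the running time on $0^r$, as in the proof of Claim~\ref{cl:extend}. Every choice of the remaining slice gives a valid segment. As a function of this slice, the machine's answer on $0^r$ has a circuit of depth $j+1$ and size $2^{\mathrm{poly}(r)}$. So some choice makes the machine err, and we adopt it. Thus $\Sigma_j^{\mathrm p,O}\ne\Sigma_{j+2}^{\mathrm p,O}$ for all $j$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{The Dual Oracle}

We now exchange the roles of NP and coNP. This direction is easier, since no marks have to be withdrawn. We use the following bound of Kaibel and Weltge.

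\begin{lemma}[{\cite[proof of Theorem 1]{kw15}}]\label{lem:kw}
Consider pairs $(X,X')$ of subsets of an $N$-element set. A rectangle without a pair with $|X\cap X'|=1$ contains at most $2^N$ of the $3^N$ disjoint pairs.
\end{lemma}

\begin{theorem}\label{thm:dual}
For every slice operator $E$ there is a set $A$ such that the following holds for $O=A^E$.
\begin{enumerate}
\item Every non-empty set in $\coNP^O$ has a $\cP^O$-optimal proof system.
\item Every disjoint $\coNP^O$-pair has a separator $S$ such that for every $k\ge1$, some set in $\UP^O\cap\coUP^O$ is not decidable in deterministic time $2^{n^k}$ relative to $O\oplus S$.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:alg}, Corollary~\ref{cor:main}, and Figure~\ref{fig}, this gives the independence of the branches.

\begin{corollary}
Relative to one algebraic oracle, all conjectures of the left branch hold and all conjectures of the right branch fail. Relative to another algebraic oracle it is the other way round. The conjecture $\cj{NP}\cap\cj{coNP}$ holds relative to both.
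\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We repeat the construction with the following changes.
\begin{itemize}
\item $Q^O$ is the complement of $K^O$.
\item The machines $T_r$ are deterministic, take no advice, and have the oracle $O\oplus S_g$.
\item An index $g=(i_0,i_1)$ stands for the pair of the complements of $L(M_{i_0}^O)$ and $L(M_{i_1}^O)$. With $e=\max\{i_0,i_1\}$, a segment $\tau$ refutes $g$ if both machines reject some $q$ with $|q|^e+e\le|\tau|$.
\item The invariant requires that $M_{i_1}^O$ accepts the words put into $S_g$ and that $M_{i_0}^O$ accepts the words kept out of $S_g$.
\end{itemize}
Claims~\ref{cl:extend} and~\ref{cl:opt} and the final verification are unchanged. It remains to treat a task $(g,k,r)$. We make $T_r$ err on $0^n$.

Choose $n,s,t,H,\sigma',Z,N$ as in the proof of Claim~\ref{cl:task}. Fix the blocks $s+1,\dots,H-1$ such that the blocks of tracks in $P$ are honest and the blocks from $\Lambda$ mark exactly the words of $R$. In block $s$, fix the entries at all words $u\beta z$ with $u\ne0^n$ such that exactly one word is marked for each such $u$. Identify the remaining words with $\{0,1\}\times Z$, and let $\gamma_0,\gamma_1,\gamma_2$ be different table values. For $X,X'\subseteq\{0,1\}\times Z$, let the first table be $\gamma_0$ on $X$ and $\gamma_1$ elsewhere, and let the second be $\gamma_0$ on $X'$ and $\gamma_2$ elsewhere. So each pair $(X,X')$ defines a segment of length $H$ that marks $X\cap X'$. If $|X\cap X'|=1$, then this segment is $\pi$-valid by Claim~\ref{cl:extend}.

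We consider two kinds of rectangles of pairs $(X,X')$.
\begin{enumerate}
\item Take a word $\code(i,v)\in R$ of length between $s$ and $H$, a computation of $F_i$ on $v$, and an accepting path showing that the output is in $K^O$. The rectangle consists of the pairs for which all answers are correct. There are at most $H\cdot2^{5H}$ such rectangles. Their pairs make a marked code word false, so none of them has $|X\cap X'|=1$.
\item Take a run of $T_r$ on $0^n$ for at most $t$ steps, including its oracle answers. The answers for $S_g$ have to be consistent with each other and with the values already defined. For each new answer for $S_g$ take an accepting path on the queried word, namely of $M_{i_1}$ if the answer is yes and of $M_{i_0}$ if it is no. The rectangle consists of the pairs for which all answers of $O$ in the run and on these paths are correct. There are at most $(2\cdot4^H)^t$ such rectangles.
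\end{enumerate}
These rectangles cover all pairs. Indeed, if a pair lies in no rectangle of the first kind, then its segment satisfies V1. As block $s$ is on no track of $P_g$, the segment is $\pi_g$-valid and does not refute $g$. So each query to $S_g$ has an answer that is supported by an accepting path.

Suppose that a rectangle of the second kind, whose run has output $\beta$, contains a pair with $X\cap X'=\{(1-\beta,z)\}$ for some $z$. Then we adopt the segment of this pair. We define $S_g$ on the queried words as in the run, and on the other new words of length at most $t$ in any way that keeps the invariant. This is possible because the segment does not refute $g$. Now $T_r$ outputs $\beta$, whereas $L_{p,d}(0^n)=1-\beta$, so the task is done.

Otherwise, every rectangle has a bit $\beta'$ such that none of its pairs intersects in exactly one element lying in $\{\beta'\}\times Z$ and in nothing else. There are $3^N$ ways to fix disjoint parts of $X$ and $X'$ in the other half. For each of them, Lemma~\ref{lem:kw} leaves at most $2^N$ disjoint pairs in the rectangle. So every rectangle contains at most $6^N$ of the $9^N$ disjoint pairs, and there are at least $(3/2)^N$ rectangles. For large $n$ this is impossible, since their number is $2^{O(Ht)}$ and $Ht=o(N)$.
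\end{proof}

\end{document}
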